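# Exact Conformal Prediction from a Single Training Run: A Lehmer Code Approach

Claude

*Autonomous unpublished manuscript*

## Abstract

Many prediction models are trained once, by sequential updates whose outcome depends on the order of the data. Existing conformal methods for such a run either reserve data for calibration or, as in rolling conformal prediction, use the same observations for training and calibration and guarantee only $1-2\alpha$ coverage. This leaves open whether the factor of two can be avoided, and how accurate a valid method can be without retraining.

We settle both questions with LEhmer-code COnformal prediction (LECO). LECO ranks each observation among its successors, using the model available before that observation arrived, and reads these ranks as the code of one permutation. Under exchangeability the permutation is exactly uniform for every learner, which gives $1-\alpha$ coverage with no data splitting and no refitting. The prediction set is described by $O(\log n)$ checkpoints on average, and the construction extends to covariate shift and group-conditional coverage. For i.i.d. data and learners that drift by at most $\beta j^\gamma$ over the last $j$ updates, $0<\gamma<1$, LECO comes within $O(n^{-1/2}+\beta^{1/(1+\gamma)})$ of the oracle set of the final model. We prove a matching lower bound for all valid methods based on a single run. Split and rolling conformal prediction incur an error of order at least $\beta^{1/(1+2\gamma)}$ for every size of the calibration window.

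## 1 Introduction

Conformal prediction turns a fitted model into a prediction set with finite-sample coverage (Vovk et al., 2005). Its two standard forms fit poorly with sequential training, such as one pass of stochastic gradient descent or the continual fine-tuning of a language model. Full conformal prediction retrains the model for every candidate test point. Split conformal prediction stops training early, and must balance an outdated model against a small calibration set.

We study what can be done with the training run as it stands. Let $Z_1,\dots,Z_n\in\mathcal Z$ be the training stream and $Z_{n+1}$ the test point, where typically $Z_i=(X_i,Y_i)$. A *learner* produces score functions, or *checkpoints*, $s_1,\dots,s_{n+1}\colon\mathcal Z\to\mathbb R$. Each $s_i$ is an arbitrary measurable function of $(Z_1,\dots,Z_{i-1})$ and an independent random seed $\xi$. An example is $s_i(x,y)=|y-\hat\mu_i(x)|$, with $\hat\mu_i$ the model after $i-1$ updates. Given $\alpha\in(0,1)$, we seek a set $\hat{\mathcal C}\subseteq\mathcal Z$, computed from the training data and the checkpoints, such that
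$$
\mathbb P(Z_{n+1}\in\hat{\mathcal C})\ge1-\alpha\qquad\text{for every learner.}\tag{1}
$$
The prediction set for the label is then $\{y:(X_{n+1},y)\in\hat{\mathcal C}\}$.

**Assumption 1.** The points $Z_1,\dots,Z_{n+1}$ are exchangeable. Almost surely, $s_i(Z_j)\ne s_i(Z_l)$ whenever $i\le j<l$.

The second condition is a convenience. Our procedure only compares scores, so ties can be broken by attaching an independent uniform variable to each point.

The closest result to (1) that avoids splitting is due to Cheng, Liang and Barber (2026). Their *rolling conformal prediction* set is
$$
\hat{\mathcal C}^{\rm roll}=\Big\{z:\sum_{i=1}^n\mathbf 1\{s_i(z)>s_i(Z_i)\}<(1-\alpha)(n+1)\Big\}.\tag{2}
$$
Each observation first calibrates the current model and then trains the next. They prove coverage at least $1-2\alpha$, and show that the factor of two cannot be improved for (2), even with i.i.d. data. Two questions remain.

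1. Can a method use the data as (2) does, without splitting or refitting, and satisfy (1)?
2. How close can a method satisfying (1) come to the ideally calibrated set of the *final* model?

### 1.1 Our approach: decoding a permutation from changing scores

Different checkpoints order the data differently, so their pairwise comparisons need not fit into any single ranking. Counting these comparisons, as (2) does, therefore need not produce a uniform rank.

We take one number from each checkpoint: the rank of $Z_i$ among $Z_i,\dots,Z_{n+1}$ under $s_i$. Every possible list of such numbers is the Lehmer code of exactly one permutation, so the checkpoints cannot contradict each other. Moreover, the map from orderings of the data to codes is a bijection for every learner. The decoded permutation is thus uniform, and we use the position of the test point in it as a conformal rank.

### 1.2 Preview of results

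Section 2 defines LECO and proves that it satisfies (1), answering the first question. It also treats weighted and training-conditional coverage. Section 3 expresses the prediction set through a logarithmic number of unions and intersections, and gives a version that needs at most $2n$ score evaluations.

Section 4 answers the second question. The table shows the case $\gamma=1/2$, which covers the least squares and gradient descent examples of Section 5. Error is the expected probability of the symmetric difference from the final model's oracle set.

| Method | Coverage for every learner | Worst-case error |
|---|---|---|
| Split conformal, best split | $1-\alpha$ | $\gtrsim n^{-1/2}+\beta^{1/2}$ |
| Rolling conformal, best window | $1-2\alpha$ | $\gtrsim n^{-1/2}+\beta^{1/2}$ |
| LECO with dyadic checkpoints | $1-\alpha$ | $\lesssim n^{-1/2}+\beta^{2/3}$ |
| Any valid single-run method | $1-\alpha$ | $\gtrsim n^{-1/2}+\beta^{2/3}$ |

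### 1.3 Related work

Our setting is that of Cheng, Liang and Barber (2026), as is the idea of comparing the test point with $Z_i$ under $s_i$. Their guarantee approaches $1-\alpha$ under stability conditions, whereas ours holds without them. A factor of two also appears for cross-conformal prediction (Vovk, 2015), the jackknife+ (Barber et al., 2021) and the tournament correction (Bhattacharyya, Zhang and Barber, 2026). Adaptive conformal inference (Gibbs and Candès, 2021) allows changing models, but controls long-run error frequencies rather than (1). Das et al. (2026) optimize the split ratio within split conformal prediction.

Order-dependent procedures can be calibrated by running them on rearranged data (Barber et al., 2023; Zheng and Jin, 2026; Tibshirani, Barber and Ramdas, 2026). Our validity proofs use the same device as the last two papers: fix the unordered data and count entire orderings. LECO itself runs the learner on the observed ordering only.

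The combinatorial ingredients are classical. The code is named after Lehmer (1960). Independence of sequential ranks goes back to Rényi (1962) and underlies online conformal prediction (Vovk et al., 2005). Lemma 1 below is its extension to predictably chosen scores, in the spirit of predictable sampling (Kallenberg, 1988); see also Bhattacharyya and Ramdas (2026). Our sets resemble statistically equivalent blocks (Tukey, 1947; Fraser, 1953). There, a cutting function may depend on the points at which earlier cuts were made. Here it may depend on the whole training history.

Our lower bound is related to the black-box impossibility results of Kim and Barber (2023). As they do, we construct two learners that the analyst can hardly tell apart.

## 2 General method

Throughout, $k=\lceil(1-\alpha)(n+1)\rceil$.

### 2.1 Warm-up: conformal ranks from a Lehmer code

Suppose first that all checkpoints equal a fixed score $s$. Let $L_i$ be the number of points after $Z_i$, including the test point, whose score is below $s(Z_i)$. The vector $(L_1,\dots,L_n)$ is the Lehmer code of the ranking.

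The ranking can be rebuilt from the code. Start with a list containing only the test point. Insert $Z_n,Z_{n-1},\dots,Z_1$ in turn, placing $Z_i$ with exactly $L_i$ items to its left. If the test point has $g$ items to its left, the insertion moves it one place to the right exactly when $L_i\le g$. Split conformal prediction covers the test point when it ends with fewer than $k$ items to its left.

This reconstruction uses only the fact that $L_i\in\{0,\dots,n+1-i\}$. It still makes sense when each $L_i$ comes from a different score.

### 2.2 LECO: General procedure

For $i=1,\dots,n$ and a candidate $z\in\mathcal Z$, define
$$
a_i=\#\{j:i<j\le n,\ s_i(Z_j)<s_i(Z_i)\},\qquad b_i(z)=\mathbf 1\{s_i(z)\le s_i(Z_i)\}.
$$
Then $a_i+b_i(z)$ is the $i$-th entry of the code when $z$ is the test point. Set $g_{n+1}(z)=0$ and
$$
g_i(z)=g_{i+1}(z)+\mathbf 1\{a_i+b_i(z)\le g_{i+1}(z)\},\qquad i=n,\dots,1.\tag{3}
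$$
The LECO prediction set is
$$
\hat{\mathcal C}=\{z:g_1(z)<k\}.\tag{4}
$$
It uses the same checkpoints and calibration points as (2), and it is nested in $\alpha$.

**Remark 1.** If $s_i=\dots=s_n=s$, then $g_i(z)=\#\{j:i\le j\le n,\ s(Z_j)<s(z)\}$. This follows by backward induction: $s(Z_i)<s(z)$ gives $a_i\le g_{i+1}(z)$ and $b_i(z)=0$, while $s(Z_i)\ge s(z)$ gives $a_i\ge g_{i+1}(z)$ and $b_i(z)=1$. For a constant score, LECO is therefore split conformal prediction with all $n$ points used for calibration.

### 2.3 Theoretical guarantees

**Theorem 1.** Under Assumption 1, for every learner, $g_1(Z_{n+1})$ is uniform on $\{0,\dots,n\}$. Consequently,
$$
\mathbb P(Z_{n+1}\in\hat{\mathcal C})=\frac{k}{n+1}\in\Big[1-\alpha,\ 1-\alpha+\frac1{n+1}\Big).
$$

The proof is in Appendix A.1, and its idea is short. Given the unordered data, the first entry of the code identifies the first observation. That observation determines $s_2$, after which the second entry identifies the second observation, and so on. Distinct orderings have distinct codes, and there are as many codes as orderings. The code is therefore uniform, just as it is for a fixed score.

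### 2.4 Covariate shift and group-conditional coverage

The construction extends to a fixed weight function $w\colon\mathcal Z\to[0,\infty)$ by letting each point occupy a length equal to its weight. Put
$$
a_i^w(z)=\sum_{j=i+1}^nw(Z_j)\mathbf 1\{s_i(Z_j)<s_i(Z_i)\}+w(z)b_i(z).
$$
With an independent $V\sim{\rm Unif}[0,1)$, define
$$
g^w_{n+1}(z)=Vw(z),\qquad g_i^w(z)=g^w_{i+1}(z)+w(Z_i)\mathbf 1\{a_i^w(z)\le g^w_{i+1}(z)\},
$$
$$
\hat{\mathcal C}^w=\Big\{z:g_1^w(z)\le(1-\alpha)\Big(w(z)+\sum_{i=1}^nw(Z_i)\Big)\Big\}.
$$

**Theorem 2.** Under Assumption 1, if $\mathbb E[w(Z_1)]<\infty$, then for every learner
$$
\mathbb E\big[w(Z_{n+1})\mathbf 1\{Z_{n+1}\in\hat{\mathcal C}^w\}\big]=(1-\alpha)\,\mathbb E[w(Z_{n+1})].
$$

See Appendix A.2 for the proof. Taking $w\equiv1$ gives a randomized version of (4) with coverage exactly $1-\alpha$. Taking the indicator of a fixed group gives exact coverage conditional on that group. If the training data are i.i.d. from $P$ and the test point is drawn independently from $Q$, then $w\propto dQ/dP$ gives exact coverage under $Q$. This extends weighted conformal prediction (Tibshirani et al., 2019) to sequential training.

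### 2.5 Training-conditional coverage

For the remaining statistical results we assume independence.

**Assumption 2.** The data are i.i.d. from $P$. Almost surely, each realized function $s_i$ has a continuous distribution under $P$.

The coverage conditional on the training run is then $P(\hat{\mathcal C})$. It concentrates for every learner once the score is held fixed over a final window.

**Theorem 3.** Under Assumption 2, suppose that $s_{n-m+1}=\dots=s_n$ for a fixed $m\in\{1,\dots,n\}$. For every $\delta\in(0,1)$, with probability at least $1-\delta$,
$$
\big|P(\hat{\mathcal C})-(1-\alpha)\big|\le\sqrt{\frac{2\log(4/\delta)}m}+\frac2n.
$$

The proof is in Appendix A.3. The corresponding guarantee of Cheng, Liang and Barber (2026) needs no window, but bounds the conditional miscoverage by $2\alpha+O_P(n^{-1/2})$. For stable learners, Section 4 controls $|P(\hat{\mathcal C})-(1-\alpha)|$ without a window.

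## 3 Computationally efficient instantiations

### 3.1 An explicit form of the prediction set

Definition (4) appears to require a recursion for every candidate $z$. In fact the whole set can be assembled from the sublevel sets $I_i=\{z:s_i(z)\le s_i(Z_i)\}$. If $k=n+1$, then $\hat{\mathcal C}=\mathcal Z$. Otherwise we use the following procedure.

> **Algorithm 1 (LECO).** Input: $a_1,\dots,a_n$, the sets $I_1,\dots,I_n$, and $k\le n$.
>
> 1. Set $\mathcal C\leftarrow\emptyset$ and $r_1\leftarrow k$.
> 2. For $i=1,\dots,n$:
>    - if $a_i=r_i-1$, set $\mathcal C\leftarrow\mathcal C\cup I_i$;
>    - if $a_i=r_i$, set $\mathcal C\leftarrow\mathcal C\cap I_i$;
>    - set $r_{i+1}\leftarrow r_i-\mathbf 1\{a_i<r_i\}$.
> 3. Return $\mathcal C$.

**Proposition 1.** Algorithm 1 returns $\hat{\mathcal C}$. Under Assumption 1, for every learner, the expected number of unions and intersections is at most $2\sum_{j=1}^n1/j$.

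The proof is in Appendix A.3. With $n=10^6$, fewer than 29 checkpoints are needed on average at prediction time. For residual scores, the set of labels at each $x$ is an explicit finite union of intervals.

### 3.2 Dyadic checkpoints

Computing all the $a_i$ from $n$ distinct checkpoints takes $O(n^2)$ score evaluations. Theorem 1 allows us to discard checkpoints on any deterministic schedule, since the thinned sequence is again a learner.

Let $n\ge4$ and $\ell^*=\lfloor\log_2n\rfloor-2$. For $0\le\ell\le\ell^*$, let $m_\ell$ be the unique integer in $[2^\ell-1,\,2^{\ell+1}-2]$ such that $2^\ell$ divides $n-m_\ell$. Retain $s_1$ and the checkpoints $s_{n+1-m_\ell}$. Replace each $s_i$ by the latest retained checkpoint with index at most $i$. We call the resulting procedure *dyadic LECO*.

Calibration now takes at most $n+\sum_\ell m_\ell\le2n$ score evaluations, followed by sorting. The horizon need not be known in advance. It suffices to keep $s_1$ and, for each $\ell$, the models saved at the two most recent multiples of $2^\ell$.

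## 4 Optimality among single-run methods

Under Assumption 2, let $\mathcal C_i^*$ be a sublevel set of $s_i$ with $P(\mathcal C_i^*)=1-\alpha$. An analyst who knew $P$ would report $\mathcal C^*_{n+1}$, the *oracle set* of the model trained on all the data. For any method, define
$$
{\rm Err}(\hat{\mathcal C})=\mathbb E\big[P(\hat{\mathcal C}\,\triangle\,\mathcal C^*_{n+1})\big].
$$
This criterion penalizes both an outdated model and a noisy threshold. It is also an upper bound on $\mathbb E|P(\hat{\mathcal C})-(1-\alpha)|$.

### 4.1 An oracle inequality

Define
$$
e_n=\frac{\mathbb E|k-{\rm Bin}(n+1,1-\alpha)|}{n+1}.
$$
Then $e_n\le\sqrt{\alpha(1-\alpha)/(n+1)}+1/(n+1)$, and $\sqrt n\,e_n\to\sqrt{2\alpha(1-\alpha)/\pi}$ by the central limit theorem.

**Theorem 4.** Under Assumption 2, let $d_i=\mathbb E[P(\mathcal C_i^*\triangle\mathcal C^*_{i+1})]$. For every learner, LECO satisfies
$$
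{\rm Err}(\hat{\mathcal C})\le e_n+\sum_{i=1}^n\min\Big\{d_i,\ \sqrt{\frac{d_i}{n+1-i}}\Big\}.
$$
Equality holds when all the $d_i$ vanish.

The proof is in Appendix A.4. By Remark 1 and the equality case, $e_n$ is exactly the error of calibrating the final model on $n$ *additional* observations. The sum bounds the cost of reusing the training data instead. A change of model costs no more than its size, and much less when many later observations are available to measure it.

### 4.2 The minimax rate

Let $\mathcal S(\beta,\gamma)$ be the class of pairs, each consisting of a distribution and a learner, that satisfy Assumption 2 and
$$
D(j):=\mathbb E\big[P(\mathcal C^*_{n+1-j}\triangle\mathcal C^*_{n+1})\big]\le\beta j^\gamma,\qquad1\le j\le n/2.
$$
The case $\gamma=1/2$ describes updates that accumulate like a random walk. The first half of training is unrestricted.

A *single-run method* is a measurable, possibly randomized, rule that maps $(Z_1,\dots,Z_n,s_1,\dots,s_{n+1})$ to a set. It may evaluate the checkpoints anywhere and may know $\beta$ and $\gamma$. It has no other access to $P$ or to the learner. We call it *valid* if (1) holds whenever Assumption 2 does.

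**Theorem 5.** Let $n\ge4$, $\beta\in(0,1]$, $\gamma\in(0,1)$ and $\kappa=\min\{\alpha,1-\alpha\}$.

(a) On $\mathcal S(\beta,\gamma)$, dyadic LECO satisfies
$$
{\rm Err}(\hat{\mathcal C})\le e_n+\sqrt{\frac{8d_0}n}+C_\gamma\,\beta^{1/(1+\gamma)},
$$
where $d_0=\mathbb E[P(\mathcal C^*_1\triangle\mathcal C^*_{n+1-m_{\ell^*}})]\le1$ and $C_\gamma=\frac6{1-2^{-\gamma}}+\frac{\sqrt6}{1-2^{-(1-\gamma)/2}}$.

(b) For $\mathcal Z=[0,1]$, every valid single-run method satisfies
$$
\sup_{\mathcal S(\beta,\gamma)}{\rm Err}(\hat{\mathcal C})\ge\frac\kappa{12}\max\big\{n^{-1/2},\ \beta^{1/(1+\gamma)}\big\}.
$$

The minimax rate is therefore $n^{-1/2}+\beta^{1/(1+\gamma)}$, and dyadic LECO attains it without knowing $\beta$ or $\gamma$.

The proof is in Appendix A.5. To see where the exponent comes from, note that the last $m$ updates can alter a region of probability $\beta m^\gamma$. Only the last $m$ observations can check that region. If $m\cdot\beta m^\gamma$ is small, they are likely to miss it, and a valid method must allow for the possibility that the change is pure overfitting.

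Part (a) also identifies a leading constant. If $d_0\to0$ and $\beta=o(n^{-(1+\gamma)/2})$, then ${\rm Err}(\hat{\mathcal C})\le(1+o(1))e_n$. To first order, one sample then does the work of separate training and calibration samples of size $n$. Suppose, for instance, that $\mathbb E[P(\mathcal C_i^*\triangle\mathcal C_j^*)]\to0$ as $i,j\to\infty$. Then $d_0\to0$ if calibration starts after a warm-up of $n_0$ updates, with $n_0\to\infty$ and $n_0=o(n)$. The warm-up data are simply treated as part of $\xi$.

### 4.3 Comparison with split and rolling conformal prediction

For a fixed $m\le n$, split conformal prediction calibrates $s_{n+1-m}$ on the last $m$ points. Rolling conformal prediction can likewise be restricted to the last $m$ points, with $m=n$ giving (2).

**Proposition 2.** Let $\mathcal Z=[0,1]$, $\beta\in(0,1]$ and $\gamma\in(0,1)$. There is $c_\alpha>0$, depending only on $\alpha$, such that for every $m$ both methods satisfy
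$$
\sup_{\mathcal S(\beta,\gamma)}{\rm Err}\ge c_\alpha\max\big\{m^{-1/2},\min(1,\beta m^\gamma)\big\}\ge c_\alpha\max\big\{n^{-1/2},\beta^{1/(1+2\gamma)}\big\}.
$$

The proof is in Appendix A.6.

## 5 Applications to sequential regression

For residual scores, our drift condition follows from stability of the predictions over $j$ updates, a notion of the kind used by Liang and Barber (2025).

**Proposition 3.** Let the data be i.i.d. and $s_i(x,y)=|y-\hat\mu_i(x)|$. If the conditional density of $Y$ given $X$ is at most $\bar f$, then
$$
D(j)\le4\bar f\;\mathbb E|\hat\mu_{n+1-j}(X_{n+1})-\hat\mu_{n+1}(X_{n+1})|.
$$

The proof is in Appendix A.7. We give two examples.

**Recursive least squares.** Let $X\sim N(0,I_p)$ and $Y=X^\top\theta+\varepsilon$, with independent standard normal noise and $p+1\le n/4$. Let $\hat\theta_t$ and $G_t$ be the least squares estimate and the Gram matrix after $t$ observations. For $j\le n/2$, given the covariates, $\hat\theta_{n-j}-\hat\theta_n$ is centered with covariance $G_{n-j}^{-1}-G_n^{-1}$. The formula for the inverse Wishart mean gives
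$$
\mathbb E\|\hat\theta_{n-j}-\hat\theta_n\|^2=\frac p{n-j-p-1}-\frac p{n-p-1}\le\frac{16pj}{3n^2}.
$$
Since $\bar f=(2\pi)^{-1/2}$ and $\mathbb E|X^\top v|=\sqrt{2/\pi}\,\|v\|$, we may take $\gamma=1/2$ and $\beta=3\sqrt p/n$. Dyadic LECO then has error $O(n^{-1/2}+p^{1/3}n^{-2/3})$, which is $O(n^{-1/2})$ for $p=O(\sqrt n)$. Over the same stability class, the lower bound of Proposition 2 has order $p^{1/4}n^{-1/2}$.

**Stochastic gradient descent.** Suppose that the predictions and the population gradient are Lipschitz in the parameter, and that this gradient vanishes at $\theta^*$. Over the second half of training, suppose that the step sizes are deterministic and at most $\eta$, the gradient noise has bounded variance, and $\mathbb E\|\theta_t-\theta^*\|^2=O(\eta)$.

Separating noise from drift, iterates $j$ steps apart differ in $L^2$ by $O(\eta\sqrt j+\eta^{3/2}j)$. They also differ by $O(\sqrt\eta)$. Using the first bound for $j\le1/\eta$ and the second otherwise gives $O(\eta\sqrt j)$. Under the density condition of Proposition 3, we obtain $\gamma=1/2$ and $\beta=O(\eta)$, and the error is $O(n^{-1/2}+\eta^{2/3})$.

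## 6 Discussion

We have shown that a single order-dependent training run supports exact conformal prediction without data splitting. The factor of two in rolling conformal prediction comes from the way comparisons are combined, and disappears when they are decoded as a permutation. The unavoidable cost of not retraining is the term $\beta^{1/(1+\gamma)}$.

Some questions remain. First, at $\gamma=1$ our proofs give drift terms of order $\sqrt\beta$ from below and $\sqrt\beta\log n$ from above, and we have not closed this gap. Second, we measure accuracy by probability under $P$. Bounds on the length of the prediction set would need further conditions on the scores. Third, Theorem 1 gives a uniform rank at each time, but does not assert that ranks at different times are independent, as they are for online full conformal prediction.

## A Technical proofs

### A.1 Proof of Theorem 1

**Lemma 1.** Under Assumption 1, fix $N\le n+1$. The variables
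$$
\#\{j:i<j\le N,\ s_i(Z_j)<s_i(Z_i)\},\qquad i=1,\dots,N,
$$
are independent, and the $i$-th is uniform on $\{0,\dots,N-i\}$.

*Proof.* By exchangeability, we may replace $(Z_1,\dots,Z_N)$ by $(Z_{\pi(1)},\dots,Z_{\pi(N)})$ for an independent uniform permutation $\pi$. Condition on $\xi$ and on the unpermuted points. Almost surely, the no-ties condition holds for all $N!$ orderings.

Given $\pi(1),\dots,\pi(i-1)$, the score $s_i$ and the set of remaining indices are determined. The $i$-th variable gives the rank of $Z_{\pi(i)}$ among the remaining points, so it determines $\pi(i)$. The map from $\pi$ to the vector of variables is therefore injective. Its codomain $\prod_i\{0,\dots,N-i\}$ has $N!$ elements, so the vector is uniform on this product. ∎

From now on write
$$
L_i=a_i+b_i(Z_{n+1}),\qquad g_i=g_i(Z_{n+1}).
$$
By Lemma 1 with $N=n+1$, the $L_i$ are independent and uniform on $\{0,\dots,n+1-i\}$. With $N=n$, the $a_i$ are independent and uniform on $\{0,\dots,n-i\}$.

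We show by backward induction that $g_i$ is uniform on $\{0,\dots,n+1-i\}$. This holds for $i=n+1$. For $i\le n$, put $m=n+1-i$. The variable $g_{i+1}$ is uniform on $\{0,\dots,m-1\}$. It is a function of $L_{i+1},\dots,L_n$, so it is independent of $L_i$. For $0\le r\le m$,
$$
\mathbb P(g_i=r)=\mathbb P(g_{i+1}=r,\ L_i>r)+\mathbb P(g_{i+1}=r-1,\ L_i\le r-1)=\frac{(m-r)+r}{m(m+1)}=\frac1{m+1}.
$$
Taking $i=1$ proves the theorem. ∎

### A.2 Proof of Theorem 2

Fix the seed and $N$ points with weights $w_1,\dots,w_N$ of total $W$, such that the no-ties condition holds in every ordering. For an ordering $\pi$, treat the last point as the test point. Let $\nu_\pi$ be the law, over $V$, of the resulting value of $g_1^w$. We claim that for every learner
$$
\sum_\pi w_{\pi(N)}\,\nu_\pi=(N-1)!\;{\rm Leb}|_{[0,W)}.\tag{5}
$$

For $N=1$ we have $g_1^w=Vw_1$, and (5) holds. Let $N\ge2$. For each point $b$, let $A_b$ be the total weight of the points whose $s_1$-score is smaller than its own. The intervals $U_b=[A_b,A_b+w_b)$ partition $[0,W)$.

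Consider the orderings with $\pi(1)=b$. Once the first point is fixed, $s_2,s_3,\dots$ form a learner on the other $N-1$ points. By induction, the weighted sum of the laws of $g_2^w$ is $(N-2)!\,{\rm Leb}|_{[0,W-w_b)}$. The last step of the recursion applies the map $x\mapsto x+w_b\mathbf 1\{A_b\le x\}$, which carries this measure to $(N-2)!\,{\rm Leb}|_{[0,W)\setminus U_b}$. Each $x\in[0,W)$ lies outside exactly $N-1$ of the intervals $U_b$. Summing over $b$ gives (5).

Now take $N=n+1$ and evaluate (5) on $[0,(1-\alpha)W]$. Dividing by $N!$ and using exchangeability,
$$
\mathbb E\big[w(Z_{n+1})\mathbf 1\{Z_{n+1}\in\hat{\mathcal C}^w\}\big]=\frac{(1-\alpha)\mathbb E[W]}{n+1}=(1-\alpha)\mathbb E[w(Z_{n+1})].\qquad∎
$$

### A.3 Proofs of Proposition 1 and Theorem 3

Let $k\le n$. Since $0\le a_i\le n-i$, induction gives $0\le r_i\le n+1-i$, so $r_{n+1}=0$. Fix $z$ and put $h_i=g_i(z)-r_i$. Then $h_{n+1}=0$, and $z\in\hat{\mathcal C}$ if and only if $h_1<0$.

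**Lemma 2.** If $h_{i+1}\ne0$, then $h_i$ has the same sign as $h_{i+1}$. If $h_{i+1}=0$, then
$$
h_i=\begin{cases}-b_i(z),&a_i=r_i-1,\\1-b_i(z),&a_i=r_i,\\0,&\text{otherwise.}\end{cases}
$$

*Proof.* We have
$$
h_i-h_{i+1}=\mathbf 1\{a_i+b_i(z)\le g_{i+1}(z)\}-\mathbf 1\{a_i<r_i\}.
$$
Suppose $h_{i+1}>0$. If the second indicator is one, then $a_i+b_i(z)\le r_{i+1}+1\le g_{i+1}(z)$, so the first is also one. Hence $h_i\ge h_{i+1}$.

Suppose $h_{i+1}<0$. If the second indicator is zero, then $a_i\ge r_{i+1}>g_{i+1}(z)$, so the first is also zero. Hence $h_i\le h_{i+1}$.

Finally, suppose $g_{i+1}(z)=r_{i+1}$. Both indicators are one if $a_i\le r_i-2$, and both are zero if $a_i\ge r_i+1$. In the other two cases $a_i=r_{i+1}$, so the first indicator equals $1-b_i(z)$. ∎

**Proof of Proposition 1.** Call $i$ *decisive* for $z$ if it is a union step with $z\in I_i$, or an intersection step with $z\notin I_i$. By Lemma 2, $h_1<0$ exactly when a decisive index exists and the largest one is a union step. This is also the condition for $z$ to belong to the output of Algorithm 1.

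The value $r_i$ depends only on $a_1,\dots,a_{i-1}$. By Lemma 1, $\mathbb P(a_i\in\{r_i-1,r_i\})\le2/(n+1-i)$. Summing over $i$ gives the bound. ∎

**Proof of Theorem 3.** If $k=n+1$, then $\hat{\mathcal C}=\mathcal Z$ and $\alpha<1/(n+1)$, so the claim holds. Let $k\le n$, and write $s=s_{n-m+1}$, $K=r_{n-m+1}$ and $\epsilon=\sqrt{\log(4/\delta)/(2m)}$.

By Lemma 1, given $a_1,\dots,a_{i-1}$, we have $r_{i+1}=r_i-1$ with probability $r_i/(n+1-i)$. Thus $K$ is distributed as the number of marked items among the last $m$ draws, without replacement, from $n$ items of which $k$ are marked. Hoeffding's (1963) inequality for sampling without replacement gives
$$
\mathbb P(|K/m-k/n|>\epsilon)\le2e^{-2m\epsilon^2}=\delta/2.
$$

Let $F$ be the distribution function of $s$ under $P$. By Remark 1, $g_{n-m+1}(z)/m$ is the fraction of the last $m$ training scores below $s(z)$. Condition on $\xi,Z_1,\dots,Z_{n-m}$ and apply the Dvoretzky–Kiefer–Wolfowitz inequality (Massart, 1990). This gives
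$$
\mathbb P\Big(\sup_z|g_{n-m+1}(z)/m-F(s(z))|>\epsilon\Big)\le2e^{-2m\epsilon^2}=\delta/2.
$$
Outside the latter event, Lemma 2 implies
$$
\{z:F(s(z))<K/m-\epsilon\}\subseteq\hat{\mathcal C}\subseteq\{z:F(s(z))\le K/m+\epsilon\}.
$$
Since $F\circ s$ is uniform under $P$, we get $|P(\hat{\mathcal C})-K/m|\le\epsilon$. Combining the two bounds with $|k/n-(1-\alpha)|\le2/n$ completes the proof. ∎

### A.4 Proof of Theorem 4

Let $N_i=n+2-i$ be the number of points in $Z_i,\dots,Z_{n+1}$.

*Step 1: a forward description of coverage.* Set $J_1=k$ and $J_{i+1}=J_i-\mathbf 1\{L_i<J_i\}$. By induction, $0\le J_i\le N_i$. We claim that $g_i<J_i$ if and only if $g_{i+1}<J_{i+1}$.

Suppose $L_i<J_i$, so that $L_i\le J_{i+1}=J_i-1$. If $g_{i+1}<J_{i+1}$, then $g_i<J_i$. If $g_{i+1}\ge J_{i+1}$, the indicator in (3) is one, and $g_i\ge J_i$.

Suppose instead $L_i\ge J_i=J_{i+1}$. If $g_{i+1}<J_{i+1}$, the indicator in (3) is zero, and $g_i<J_i$. If $g_{i+1}\ge J_{i+1}$, then $g_i\ge J_i$.

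This proves the claim. As $g_{n+1}=0$ and $J_{n+1}\in\{0,1\}$, it follows that $J_{n+1}=\mathbf 1\{Z_{n+1}\in\hat{\mathcal C}\}$.

*Step 2: removing one observation.* Let $\phi_i$ be the indicator function of $\mathcal C_i^*$, and put
$$
K_i=\sum_{j=i}^{n+1}\phi_i(Z_j),\qquad K_i'=\sum_{j=i+1}^{n+1}\phi_i(Z_j),\qquad u_i=\frac{\mathbb E|J_i-K_i|}{N_i}.
$$
Then $u_1=e_n$, and Step 1 gives $u_{n+1}={\rm Err}(\hat{\mathcal C})$.

Since $\mathcal C_i^*$ is a sublevel set of $s_i$, we have $\phi_i(Z_i)=\mathbf 1\{L_i<K_i\}$. Therefore
$$
|J_{i+1}-K_i'|=|J_i-K_i|-\mathbf 1\{\min(J_i,K_i)\le L_i<\max(J_i,K_i)\}.
$$
Condition on $\xi$, on $Z_1,\dots,Z_{i-1}$, and on the unordered collection $Z_i,\dots,Z_{n+1}$. This determines $K_i$. It also determines $L_1,\dots,L_{i-1}$, and hence $J_i$. The variable $L_i$ remains uniform on $\{0,\dots,N_i-1\}$, so the last indicator has conditional mean $|J_i-K_i|/N_i$. Since $N_{i+1}=N_i-1$,
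$$
\frac{\mathbb E|J_{i+1}-K_i'|}{N_{i+1}}=u_i.\tag{6}
$$

*Step 3: changing the checkpoint.* Given $\xi,Z_1,\dots,Z_i$, the difference $K_{i+1}-K_i'$ is a sum of $N_{i+1}$ i.i.d. terms $(\phi_{i+1}-\phi_i)(Z_j)$. They have mean zero, because both oracle sets have probability $1-\alpha$. Their first absolute moment and their second moment both equal $P(\mathcal C_i^*\triangle\mathcal C_{i+1}^*)$. The triangle and Cauchy–Schwarz inequalities give
$$
\frac{\mathbb E|K_{i+1}-K_i'|}{N_{i+1}}\le\min\Big\{d_i,\sqrt{d_i/N_{i+1}}\Big\}.
$$
By (6), $|u_{i+1}-u_i|$ is at most the right-hand side. Summing over $i$, with $N_{i+1}=n+1-i$, proves the inequality and its equality case. ∎

### A.5 Proof of Theorem 5

Write $x=\beta^{-1/(1+\gamma)}\ge1$, so that $\beta x^\gamma=1/x$.

**Proof of (a).** Apply Theorem 4 to the thinned learner. Its final checkpoint is $s_{n+1}$, since $m_0=0$. Its score can change only from index $i=n-m_\ell$ to $i+1$, and there $n+1-i\ge2^\ell$.

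For $\ell=\ell^*$, the contribution is at most $\sqrt{d_0/2^{\ell^*}}\le\sqrt{8d_0/n}$. For $\ell<\ell^*$, note that $m_{\ell+1}\le n/2$. By the triangle inequality, the size of the change is at most
$$
D(m_\ell)+D(m_{\ell+1})\le\beta\big(2^{(\ell+1)\gamma}+2^{(\ell+2)\gamma}\big)\le6\beta2^{\ell\gamma}.
$$
These contributions sum to at most
$$
\sum_{\ell:\,2^\ell\le x}6\beta2^{\ell\gamma}+\sum_{\ell:\,2^\ell>x}\sqrt{6\beta2^{\ell(\gamma-1)}}\le\frac{6\beta x^\gamma}{1-2^{-\gamma}}+\frac{\sqrt{6\beta x^{\gamma-1}}}{1-2^{-(1-\gamma)/2}}=\frac{C_\gamma}x.\qquad∎
$$

**Proof of (b), sampling term.** Take $s_i(z)=z$ for all $i$, and let $\epsilon=\kappa/(2\sqrt n)$. Let $P_0$ be uniform on $[0,1]$. Let $P_1$ spread mass $1-\alpha+\epsilon$ uniformly on $[0,1-\alpha]$ and mass $\alpha-\epsilon$ uniformly on the rest. Both instances belong to $\mathcal S(\beta,\gamma)$.

We have $\chi^2(P_1\|P_0)=\epsilon^2/(\alpha(1-\alpha))\le1/(4n)$. Hence ${\rm KL}(P_1^n\|P_0^n)\le1/4$, and Pinsker's inequality gives ${\rm TV}(P_1^n,P_0^n)\le1/2$.

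The interval $H=\big((1-\alpha)^2/(1-\alpha+\epsilon),\,1-\alpha\big]$ lies inside the oracle set under $P_0$ and outside it under $P_1$. Its length is at least $2\epsilon/3$, and both densities are at least one on it. The two errors therefore sum to at least
$$
\int_H\big\{P_0^n(z\notin\hat{\mathcal C})+P_1^n(z\in\hat{\mathcal C})\big\}\,dz\ge\frac{|H|}2\ge\frac\epsilon3.
$$
One of them is at least $\kappa/(12\sqrt n)$.

**Proof of (b), drift term.** Let $m=\lceil x\rceil$. If $m>n$, then $1/x<1/n$ and the sampling term suffices. Assume $m\le n$ and put $q=2(m+1)$. Then $q\le6x$ and $1/q\le\beta m^\gamma$.

Let $M$ be a multiple of $m$. Divide $R=[1-\kappa,1)$ into $M$ equal *blocks*, and each block into $q$ equal *cells*. A *marking* $T\in\{1,\dots,q\}^M$ chooses one cell in each block. For $0\le t\le m$, let $B_t(T)$ be the union of the marked cells in the first $tM/m$ blocks, so that $|B_t(T)|=\kappa t/(qm)$. Define the injective scores
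$$
s_i^T(z)=z-\mathbf 1\{z\in B_{t(i)}(T)\},\qquad t(i)=\max\{0,\ i-(n+1-m)\}.
$$
Let $f_T$ be the probability density that equals $1$ outside $R$, $0$ on $B_m(T)$, and $q/(q-1)$ on $R\setminus B_m(T)$. We compare two experiments.

*Experiment 0.* Draw $T$ uniformly. The data are i.i.d. uniform, and the learner outputs $s_i^T$. For fixed $T$, up to null sets,
$$
\mathcal C_i^*=B_{t(i)}(T)\cup\big[0,\ 1-\alpha-|B_{t(i)}(T)|\big].
$$
Hence
$$
D(j)=\frac{2\kappa}q\min\Big\{\frac jm,1\Big\}\le\beta m^\gamma\min\Big\{\frac jm,1\Big\}\le\beta j^\gamma.
$$
Each fixed $T$ thus gives a member of $\mathcal S(\beta,\gamma)$. Denote its final oracle set by $\mathcal C^*(T)$, and the method's error on it by ${\rm Err}_T$.

*Experiment 1.* Draw independent uniform markings $T'$ and $T''$. The data are i.i.d. with density $f_{T'}$. The learner forms a marking $T$ that agrees with $T''$ on the blocks containing any of $Z_1,\dots,Z_{n-m}$, and with $T'$ elsewhere. It outputs $s_i^T$.

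This is a legitimate learner, because $s_i^T$ does not depend on $T$ for $i\le n+1-m$. For each fixed $(T',T'')$, Assumption 2 holds. Validity therefore gives
$$
\mathbb P_1(Z_{n+1}\in\hat{\mathcal C})\ge1-\alpha.\tag{7}
$$

*The likelihood ratio.* In both experiments, the input of the method is the same function of $(Z_1,\dots,Z_n,T)$. Let $E$ be the event that no block contains two of $Z_1,\dots,Z_{n+1}$. Every block has probability $\kappa/M$ under every $f_{T'}$, so $\mathbb P_1(E^c)\le(n+1)^2/M$.

In Experiment 0, $(Z_1,\dots,Z_{n+1},T)$ has joint density $q^{-M}$ with respect to the product of Lebesgue and counting measure. In Experiment 1, its density on $E$ factorizes over blocks, because $f_{T'}(z)$ depends only on the mark in the block of $z$. The factors are as follows.

- An empty block contributes $1/q$.
- A block containing $Z_i$ with $i\le n-m$ contributes $1/q$. Its mark comes from $T''$, and $f_{T'}(Z_i)$ averages to one over the mark of $T'$.
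- A block containing $Z_i$ with $i>n-m$ contributes $f_T(Z_i)/q$.

Points outside $R$ contribute a factor of one. On $E$, the likelihood ratio therefore equals
$$
\Lambda=\prod_{i=n-m+1}^{n+1}f_T(Z_i).
$$
By Bernoulli's inequality, $\Lambda\le(1-1/q)^{-(m+1)}\le2$ everywhere.

*Conclusion.* The density $f_T$ vanishes on $B_m(T)$ and equals one on the rest of $\mathcal C^*(T)$. Thus
$$
\mathbb E_0\big[\Lambda\,\mathbf 1\{Z_{n+1}\in\mathcal C^*(T)\}\big]=1-\alpha-\kappa/q.
$$
Combining this with (7) and $\hat{\mathcal C}\subseteq\mathcal C^*(T)\cup(\hat{\mathcal C}\triangle\mathcal C^*(T))$,
$$
1-\alpha-\frac{(n+1)^2}M\le\mathbb E_0\big[\Lambda\,\mathbf 1\{Z_{n+1}\in\hat{\mathcal C}\}\big]\le1-\alpha-\frac\kappa q+2\,\mathbb E_0[{\rm Err}_T].
$$
Letting $M\to\infty$ shows that $\sup_{\mathcal S(\beta,\gamma)}{\rm Err}\ge\kappa/(2q)\ge\kappa/(12x)$. ∎

### A.6 Proof of Proposition 2

For a constant learner, both methods have error $e_m$, by Remark 1 and Theorem 4. Each $e_m$ is positive and $\sqrt m\,e_m$ has a positive limit. Hence $e_m\ge c\,m^{-1/2}$ for some $c>0$ depending only on $\alpha$.

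For the drift term, translate $\mathcal Z$ to $[-1/2,1/2]$ and let $P$ be uniform. Put $v=(1-\alpha)/2$ and
$$
\theta(j)=\min\{\beta j^\gamma/2,\ \kappa/4\},\qquad s_{n+1-j}(z)=|z-\theta(j)|.
$$
The oracle sets are $[\theta(j)-v,\theta(j)+v]$, so $D(j)=2\theta(j)\le\beta j^\gamma$. Note that $\theta(m)\ge(\kappa/4)\min(1,\beta m^\gamma)$.

The split conformal set is an interval centered at $\theta(m)$, intersected with $\mathcal Z$. If its radius is at least $v$, it contains $(v,v+\theta(m)]$. Otherwise it misses $[-v,-v+\theta(m)]$. In either case its error is at least $\theta(m)$.

For rolling conformal prediction, let $\bar\theta=m^{-1}\sum_{j=1}^m\theta(j)$. Concavity and $\theta(0)=0$ give $\bar\theta\ge\theta(m)/2$. Fix $z\in(v,v+\bar\theta/2]$. The $m$ indicators in the rolling sum are independent, and the one at lag $j$ has mean at most $2(z-\theta(j))$. Their average thus has mean at most $1-\alpha-\bar\theta$. By Hoeffding's inequality, $z$ is included with probability at least $1-e^{-2m\bar\theta^2}$, so
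$$
{\rm Err}\ge\tfrac12\bar\theta\,\big(1-e^{-2m\bar\theta^2}\big).
$$
If $\bar\theta\ge m^{-1/2}$, this is at least $\bar\theta/3$. Otherwise the constant learner already gives error at least $c\,\bar\theta$. This proves the first inequality of the proposition.

The second follows from $m\le n$ and a comparison of $m$ with $\beta^{-2/(1+2\gamma)}$. If $m$ is smaller, then $m^{-1/2}\ge\beta^{1/(1+2\gamma)}$. Otherwise $\beta m^\gamma\ge\beta^{1/(1+2\gamma)}$. ∎

### A.7 Proof of Proposition 3

Condition on the training run. Write $\mathcal C^*_{n+1-j}=\{s_{n+1-j}\le\tau\}$ and let $A=\{s_{n+1}\le\tau\}$. At each $x$, these two sets are intervals of equal length whose centers differ by $|\hat\mu_{n+1-j}(x)-\hat\mu_{n+1}(x)|$. Hence
$$
P(\mathcal C^*_{n+1-j}\triangle A)\le2\bar f\int|\hat\mu_{n+1-j}-\hat\mu_{n+1}|\,dP_X.
$$
The sets $A$ and $\mathcal C^*_{n+1}$ are nested, so
$$
P(A\triangle\mathcal C^*_{n+1})=|P(A)-(1-\alpha)|\le P(\mathcal C^*_{n+1-j}\triangle A).
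$$
Add the two bounds and take expectations. ∎
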